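# A short proof of the square-variation bound for randomly rearranged orthonormal systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Lewko and M. Lewko proved that, with high probability, a random rearrangement of a uniformly bounded orthonormal system of $N$ functions has square-variation norm $O((\log N)^{9/22+\varepsilon})$. We give a short, elementary and self-contained proof. It yields the stronger bound $O((\log N)^{1/4}(\log\log N)^{1/2})$.

## 1. Introduction

Let $\phi_1,\dots,\phi_N$ be orthonormal functions on a probability space, with $|\phi_n|\le A$. For a permutation $\sigma$ of $[N]=\{1,\dots,N\}$ and coefficients $a=(a_n)$, the square variation of the partial sums is

$$
V_\sigma a(x)=\max_{\pi}\Big(\sum_{I\in\pi}\Big|\sum_{n\in I}a_n\phi_{\sigma(n)}(x)\Big|^2\Big)^{1/2},
$$

where $\pi$ runs over the partitions of $[N]$ into intervals.

### Known results

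For every system and every ordering, the $\ell^2\to L^2$ norm of $V_\sigma$ is $O(\log N)$ [6]. For the trigonometric system in its usual ordering, the norm has order $\sqrt{\log N}$ [6, 9].

The main theorem of Lewko and Lewko [7] states that, for $\varepsilon>0$ and $\gamma>1$, a uniformly random $\sigma$ satisfies

$$
\|V_\sigma a\|_2\le C_{A,\varepsilon,\gamma}(\log N)^{9/22+\varepsilon}\|a\|_2\quad\text{for all }a \tag{1}
$$

with probability at least $1-cN^{-\gamma}$. I know of no other proof of (1), and it is the upper bound recorded by M. Lewko in September 2026 [8, §6].

For the smaller maximal partial sum operator, Bourgain [1] obtained $O_A(\log\log N)$ after rearrangement. The paper [8] shows that this is optimal for general bounded systems, and asks whether the same bound holds for the square variation.

### What is new

**Theorem.** *Let $N\ge4$ and $\gamma\ge1$. Let $\phi_1,\dots,\phi_N$ be real or complex orthonormal functions with $|\phi_n|\le A$. With probability at least $1-N^{-\gamma}$, a uniformly random permutation $\sigma$ satisfies*

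$$
\|V_\sigma a\|_2\le CA\sqrt\gamma\,(\log N)^{1/4}(\log\log N)^{1/2}\,\|a\|_2\quad\text{for all }a\in\mathbb C^N,
$$

*where $C$ is an absolute constant.*

Since $1/4<9/22$, this contains (1) at full strength. (For $N=2,3$, (1) follows from the triangle inequality.) It does not settle the $\log\log N$ question.

The main contribution is the simplicity of the proof. The proof in [7] uses Bourgain's chaining and entropy estimates [2], Talagrand's majorizing-measure selection theorem [10], and Talagrand's concentration inequality [11]. It also needs a family of Orlicz norms and their duals, two rounds of random selection, Bourgain's maximal inequality, and two different dyadic decompositions.

The proof here consists of a convexity lemma (§2), a union bound (§3), and one dyadic decomposition (§4). Apart from calculus and standard inequalities, it uses only one textbook fact: a continuous convex function attains its minimum on a nonempty closed bounded convex subset of a Hilbert space.

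### Credit for ideas

Burstein, Iosevich and Krause [3, 4] prove selection theorems by letting a single potential pay for a sequence of greedy corrections, and then taking a union bound over the possible sequences. In [4] the potential is an entropy. Sections 2 and 3 follow this principle. Inequality (5) below is a close relative of [3, Lemma 2.1], and I do not claim it as essentially new. Our implementation is shorter because successive minimization and a decreasing rearrangement remove the need for step sizes and a hierarchy of thresholds.

Inequality (3) is a variant of a standard property of entropy minimizers; see Csiszár [5]. Decomposing by coefficient mass, and truncating at a multiple of its square root, come from [6, 7], which draw on Taylor [12]. We add counting measure to the mass, so that one decomposition controls both mass and length.

### Conventions

From now on we assume only that the $\phi_n$ are real, that $|\phi_n|\le1$, and that

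$$
\Big\|\sum_n c_n\phi_n\Big\|_2\le\|c\|_2\quad(c\in\mathbb R^N),
\qquad\text{equivalently}\qquad
\sum_n\hat h(n)^2\le\|h\|_2^2\quad(h\in L^2), \tag{2}
$$

where $\hat h(n)=\int h\phi_n$. We prove the bound with $A=1$, for real coefficients, and with failure probability at most $\frac12N^{-\gamma}$.

This suffices. In the theorem $A\ge1$, so both systems $(\operatorname{Re}\phi_n/A)$ and $(\operatorname{Im}\phi_n/A)$ satisfy these assumptions. One then splits $a$ into real and imaginary parts and uses the triangle inequality.

Throughout, put

$$
\ell=\log_2N,\qquad r=\lceil6\log_2\ell\rceil,\qquad
B=\{h\in L^2:\ \|h\|_1\le1,\ \|h\|_2\le\ell\}.
$$

Note that $\ell\ge2$, that $\ell^3\le2^{r/2}$, and that $|\hat h(n)|\le\|h\|_1$.

## 2. Approximation from small sets

**Lemma 1.** *There are sets $H_0=\{0\},H_1,H_2,\ldots\subset B$ with $|H_t|\le N^{3t}$ and the following property. For every $g\in B$ there are $h_t\in H_t$ such that the errors $\tau_t=\max_n|\hat g(n)-\hat h_t(n)|$ satisfy*

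$$
\sum_{t=0}^{N-1}\tau_t^2\le9r .
$$

*Proof.* Let

$$
\psi(y)=(1+|y|)\ln(1+|y|)-|y|,\qquad \Psi(h)=\int\psi(h).
$$

Then $\psi(0)=\psi'(0)=0$ and $\psi''(y)=1/(1+|y|)$. So $\Psi$ is nonnegative, convex and continuous on $L^2$. Also

$$
\psi(y)\le|y|\ln(\ell^2+|y|)\le2|y|\ln\ell+y^2/\ell^2,
$$

so $\Psi\le2\ln\ell+1\le r$ on $B$.

Suppose $h$ minimizes $\Psi$ on a closed convex set $Y\subset B$. We claim that

$$
\|h'-h\|_1^2\le4\big(\Psi(h')-\Psi(h)\big)\qquad\text{for all }h'\in Y. \tag{3}
$$

Put $v=h'-h$ and $\theta(s)=\Psi(h+sv)$ for $0\le s\le1$. Minimality gives $\theta'(0)\ge0$. Cauchy–Schwarz gives

$$
\theta''(s)=\int\frac{v^2}{1+|h+sv|}\ge\frac{\|v\|_1^2}{1+\|h+sv\|_1}\ge\frac12\|v\|_1^2 .
$$

Taylor's formula proves (3). In particular, the minimizer is unique.

A *slab* is a set $\{h: j/N\le\hat h(n)\le(j+1)/N\}$, where $n\in[N]$ and $j$ is an integer with $-N\le j<N$. There are at most $2N^2\le N^3$ slabs. Let $H_t$ consist of the minimizers of $\Psi$ on the nonempty intersections of $B$ with $t$ slabs, repetitions allowed. Then $H_0=\{0\}$ and $|H_t|\le N^{3t}$.

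Given $g\in B$, start with $Y_0=B$. Having defined $Y_t\ni g$, let $h_t\in H_t$ minimize $\Psi$ on $Y_t$. Choose an index $n$ attaining the maximum $\tau_t$. Obtain $Y_{t+1}$ by intersecting $Y_t$ with a slab that has index $n$ and contains $g$.

Both $g$ and $h_{t+1}$ lie in this slab, so

$$
\tau_t\le|\hat h_{t+1}(n)-\hat h_t(n)|+1/N\le\|h_{t+1}-h_t\|_1+1/N .
$$

Since $h_{t+1}\in Y_t$, inequality (3) gives

$$
\tau_t^2\le8\big(\Psi(h_{t+1})-\Psi(h_t)\big)+2/N^2 .
$$

The sum over $0\le t<N$ telescopes to at most $8r+2/N\le9r$. ∎

## 3. Sums over short intervals are almost bounded

For integers $k\ge1$ put

$$
L_k=\lceil(2\gamma+14)\ell/k\rceil,\qquad\lambda_k=5\sqrt{rL_k}.
$$

The sequence $\lambda_k$ is nonincreasing, and

$$
1\le\lambda_k\le20\sqrt{\gamma r}\,\big(1+\sqrt{\ell/k}\big). \tag{4}
$$

**Lemma 2.** *With probability at least $1-\frac12N^{-\gamma}$, the following holds. For every integer $k$ with $r\le k\le\ell$, every interval $I\subset[N]$ with $|I|\le4N2^{-k}$, and every $f=\sum_{n\in I}c_n\phi_{\sigma(n)}$ with $\|c\|_2\le1$,*

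$$
\big\|(|f|-\lambda_k)_+\big\|_2\le\lambda_k/\ell .
$$

*Proof.* **The good event.** For $t\ge1$ and $h\in H_t$, let

$$
X_{t,h}=\{n:\hat h(n)^2>1/(t\ell)\}.
$$

These sets do not depend on $\sigma$, and $|X_{t,h}|\le t\ell^3$ by (2).

Fix $k$ and $I$, and write $S=\sigma(I)$, $L=L_k$ and $m=tL$. A given $m$-element set lies in $S$ with probability at most $(|I|/N)^m$. We have $\binom Mm\le(eM/m)^m$, $L\ge16>4e$, and $\ell^3\le2^{k/2}$. Hence

$$
\mathbb P\big(|S\cap X_{t,h}|\ge m\big)
\le\Big(\frac{4e\,\ell^3\,2^{-k}}{L}\Big)^m
\le2^{-km/2}\le N^{-(\gamma+7)t}.
$$

There are at most $N^3$ pairs $(k,I)$. So, outside an event of probability at most

$$
N^3\sum_{t\ge1}N^{3t}N^{-(\gamma+7)t}\le2N^{-\gamma-1}\le\tfrac12N^{-\gamma},
$$

we have $|\sigma(I)\cap X_{t,h}|<tL_k$ for all $k,I,t,h$. Fix such a $\sigma$, and fix $k,I,S,L$ as above.

**Coefficients on $S$.** Let $g\in B$, and take $h_t$ and $\tau_t$ from Lemma 1. List the numbers $|\hat g(n)|$, $n\in S$, as $b_0\ge b_1\ge\cdots$, followed by zeros.

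Since $h_0=0$, we have $b_0\le\tau_0$. For $t\ge1$, fewer than $tL$ elements of $S$ lie in $X_{t,h_t}$, so $b_{tL}\le\tau_t+(t\ell)^{-1/2}$. Grouping the $b_j$ in blocks of length $L$ gives

$$
\sum_{n\in S}\hat g(n)^2\le L\sum_{t=0}^{N-1}b_{tL}^2
\le L\Big(18r+\frac2\ell\sum_{t=1}^{N-1}\frac1t\Big)
\le L(18r+4)\le\lambda_k^2 .
$$

Every nonzero $g\in L^2$ lies in $B$ after division by $\|g\|_1+\|g\|_2/\ell$. Therefore

$$
\Big(\sum_{n\in S}\hat g(n)^2\Big)^{1/2}\le\lambda_k\|g\|_1+\frac{\lambda_k}{\ell}\|g\|_2\qquad\text{for all }g\in L^2. \tag{5}
$$

**Duality.** Take $g=\operatorname{sgn}(f)\,(|f|-\lambda_k)_+$. By Cauchy–Schwarz and (5),

$$
\lambda_k\|g\|_1+\|g\|_2^2=\int fg=\sum_{n\in I}c_n\,\hat g(\sigma(n))
\le\lambda_k\|g\|_1+\frac{\lambda_k}{\ell}\|g\|_2 .
$$

Thus $\|g\|_2\le\lambda_k/\ell$. ∎

## 4. Proof of the theorem

Fix a permutation $\sigma$ satisfying the conclusion of Lemma 2. The rest of the argument is deterministic.

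**Step 1: a change of time.** Normalize $\sum a_n^2=\frac12$. Divide $[0,1)$ into consecutive half-open intervals $J_1,\dots,J_N$ of lengths

$$
|J_n|=a_n^2+\frac1{2N}.
$$

For an interval $J\subset[0,1)$, define the function

$$
F(J)=\sum_n\frac{|J\cap J_n|}{|J_n|}\,a_n\phi_{\sigma(n)} .
$$

This is countably additive in $J$. Each block sum $\sum_{n\in I}a_n\phi_{\sigma(n)}$ equals $F\big(\bigcup_{n\in I}J_n\big)$.

Since $a_n^2\le|J_n|$, the squares of the coefficients of $F(J)$ sum to at most $|J|$. Also $|a_n|\le\sqrt N\,|J_n|$ by the arithmetic–geometric mean inequality. Consequently

$$
\|F(J)\|_2^2\le|J|,\qquad|F(J)|\le\sqrt N\,|J|. \tag{6}
$$

**Step 2: dyadic intervals.** For $k\ge0$, let $\mathcal D_k$ be the set of half-open dyadic subintervals of $[0,1)$ of length $2^{-k}$. For $D\in\mathcal D_k$ with $k\ge r$, define the excess

$$
R_D=\big(|F(D)|-\lambda_k\sqrt{|D|}\big)_+ .
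$$

If $k>\ell$, then (6) gives $|F(D)|\le\sqrt{|D|}$, so $R_D=0$.

If $r\le k\le\ell$, the indices $n$ for which $J_n$ meets $D$ form an interval with at most $2N|D|+2\le4N2^{-k}$ elements. Lemma 2 therefore applies to $F(D)/\sqrt{|D|}$, and gives $\|R_D\|_2\le\sqrt{|D|}\,\lambda_k/\ell$.

Put $K=r+\lceil\sqrt\ell\,\rceil$ and

$$
Q=\Big(\sum_{k=0}^{K-1}\sum_{D\in\mathcal D_k}F(D)^2\Big)^{1/2},\qquad
E_k=\Big(\sum_{D\in\mathcal D_k}R_D^2\Big)^{1/2}.
$$

The lengths in each $\mathcal D_k$ sum to one, so

$$
\|Q\|_2\le\sqrt K,\qquad\|E_k\|_2\le\lambda_k/\ell. \tag{7}
$$

**Step 3: arbitrary intervals.** Let $W(J)$ be the family of maximal dyadic intervals contained in $J$. They are disjoint, they cover $J$ up to its endpoints, and there are at most two of each length. Thus $F(J)=\sum_{D\in W(J)}F(D)$. Summing a geometric series gives

$$
\sum_{D\in W(J),\ |D|\le s}\sqrt{|D|}\le7\sqrt s\qquad(s>0). \tag{8}
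$$

Call $D\in W(J)$ *large* if $|D|>\max(2^{-K},2^{-r}|J|)$. There are at most $2r$ large intervals.

Every other $D\in W(J)\cap\mathcal D_k$ satisfies $k\ge K$ or $|D|\le2^{-r}|J|$. In both cases $k\ge r$, and we use

$$
|F(D)|\le\lambda_k\sqrt{|D|}+R_D .
$$

We have $\lambda_k\le\lambda_K$ in the first case and $\lambda_k\le\lambda_r$ in the second. By (8), with $s=|J|$ and $s=2^{-r}|J|$ respectively, the terms $\lambda_k\sqrt{|D|}$ sum to at most $\Lambda\sqrt{|J|}$, where

$$
\Lambda=7\big(\lambda_K+2^{-r/2}\lambda_r\big).
$$

Applying Cauchy–Schwarz to the remaining terms, we obtain the pointwise bound

$$
|F(J)|\le\sqrt{2r}\,\Big(\sum_{\substack{D\in W(J)\\ D\text{ large}}}F(D)^2\Big)^{1/2}
+\Lambda\sqrt{|J|}
+\sqrt2\sum_{r\le k\le\ell}\Big(\sum_{D\in W(J)\cap\mathcal D_k}R_D^2\Big)^{1/2}. \tag{9}
$$

**Step 4: summation.** As $J$ runs over any partition of $[0,1)$ into intervals, the families $W(J)$ are disjoint and $\sum|J|=1$. Take the Euclidean norm of (9) over $J$ and use Minkowski's inequality. The resulting bound does not depend on the partition, so pointwise

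$$
V_\sigma a\le\sqrt{2r}\,Q+\Lambda+\sqrt2\sum_{r\le k\le\ell}E_k .
$$

By (7),

$$
\|V_\sigma a\|_2\le\sqrt{2rK}+7\lambda_K+7\cdot2^{-r/2}\lambda_r+\frac{\sqrt2}{\ell}\sum_{1\le k\le\ell}\lambda_k .
$$

Now apply (4). Since $\sqrt\ell\le K=O(\sqrt\ell)$, the first two terms are $O(\sqrt{\gamma r}\,\ell^{1/4})$. Since $2^{-r/2}\le\ell^{-3}$ and $\sum_{k\le\ell}k^{-1/2}\le2\sqrt\ell$, the last two are $O(\sqrt{\gamma r})$. Hence

$$
\|V_\sigma a\|_2=O\big(\sqrt{\gamma r}\,\ell^{1/4}\big)
=O\big(\sqrt\gamma\,(\log N)^{1/4}(\log\log N)^{1/2}\big),
$$

with absolute constants. The permutation was fixed before $a$ was chosen, so the theorem follows by homogeneity. ∎

**Remark.** Bourgain's maximal inequality [1], which is an ingredient in [7], is a by-product of this proof. Take $K=r$ instead. Then every interval of $W(J)$ that is not large has length at most $2^{-r}$. Step 3, using (8) with $s=2^{-r}$, gives

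$$
\sup_J|F(J)|\le\sqrt{2r}\,Q+7\cdot2^{-r/2}\lambda_r+\sqrt2\sum_{r\le k\le\ell}E_k .
$$

By (4) and (7), the right side has $L^2$ norm $O(\sqrt\gamma\,\log\log N)$.
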